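# Inner plethysm of species from a single fixed-point count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Travis constructed the inner plethysm $F\boxtimes G$ of species and proved that $Z_{F\boxtimes G}=Z_F\boxtimes Z_G$, first for one sort, then for several sorts and for virtual species. We prove the whole theorem from one unweighted count of fixed points. The idea is to evaluate cycle indices at $p_k=\operatorname{fix}(\pi^k)$, where $\pi$ is a permutation of a finite set. These values determine a polynomial, and they turn the plethysm rule into the identity $G(\pi)^k=G(\pi^k)$. The proof uses no weights, symmetric functions, wreath products or representations.

## 1. The theorem

**Species.** An *$r$-sorted set* is a finite set in which each element has one of the sorts $1,\dots,r$. All maps between such sets preserve sorts. The only $0$-sorted set is empty. We write $S_U$ for the group of permutations of $U$, and $\operatorname{fix}$ for the number of fixed points.

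Fix $r,r'\ge 0$. Throughout, $U$ is $r$-sorted and $V$ is $r'$-sorted. On a first reading one may take $r=r'=1$. A species $G(X,Y)$ assigns a finite set $G[U,V]$ to each pair $U,V$, functorially in bijections. The letter $F$ denotes a one-sort species. Its *degree* is the supremum of $|I|$ over sets $I$ with $F[I]\neq\emptyset$.

**Cycle indices.** Take indeterminates $p_{e,k}$. For $\tau\in S_U$, let $p_\tau$ be the monomial with one factor $p_{e,k}$ for each cycle of sort $e$ and length $k$. For $\sigma\in S_V$, define $q_\sigma$ in the same way in further indeterminates. Put

$$
Z_G^\sigma=\sum_U\frac1{|S_U|}\sum_{\tau\in S_U}\operatorname{fix}G[\tau,\sigma]\;p_\tau,
\qquad
Z_G=\sum_V\frac1{|S_V|}\sum_{\sigma\in S_V}Z_G^\sigma\,q_\sigma,
$$

where $U$ and $V$ run over one sorted set from each isomorphism class. The series $Z_G$ is the cycle index. It determines each $Z_G^\sigma$, since $Z_G^\sigma$ depends only on the conjugacy class of $\sigma$. For $F$ we get the usual series $Z_F(p_1,p_2,\dots)$.

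Let $\psi_k$ be the substitution $p_{e,j}\mapsto p_{e,jk}$. The *inner plethysm in $Y$* of cycle indices is

$$
Z_F\boxtimes Z_G=\sum_V\frac1{|S_V|}\sum_{\sigma\in S_V}
Z_F\bigl(\psi_1Z_G^{\sigma},\ \psi_2Z_G^{\sigma^2},\ \psi_3Z_G^{\sigma^3},\dots\bigr)\,q_\sigma .
$$

This is the operation $\boxtimes_Y$ of [T, §2.4], with its Adams operations written out in each degree.

**Inner plethysm of species.** An element of $(F\boxtimes G)[U,V]$ consists of:

- a finite set $I$ and a structure $t\in F[I]$;
- a decomposition $U=\bigsqcup_{i\in I}U_i$, with empty parts allowed;
- a structure $s_i\in G[U_i,V]$ for each $i\in I$.

These data are taken up to renaming $I$ by a bijection. We call the pairs $(U_i,s_i)$ the *pieces*. They divide $U$ among themselves and share $V$. Bijections of $U$ and $V$ act by transporting the pieces.

Call $(F,G)$ *admissible* if it satisfies one of the following conditions:

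- $(\mathrm A_d)$, for some integer $d$: the degree of $F$ is at most $d$.
- $(\mathrm B)$: $G[\emptyset,V]=\emptyset$ for all $V$.

These give $|I|\le d$ and $|I|\le |U|$, respectively, so $(F\boxtimes G)[U,V]$ is finite. If none holds, some $(F\boxtimes G)[\emptyset,V]$ is infinite. Thus admissibility says exactly that $F\boxtimes G$ is a species.

**Virtual species.** A species is *molecular* if its structures form a single isomorphism class. Decomposing into orbits writes every species uniquely as a sum of molecular ones, and there are finitely many molecular species of each size. A *virtual species* is such a sum with arbitrary integer coefficients. The cycle index extends linearly. For virtual species, the admissibility conditions are imposed on the molecular species that occur.

> **Theorem (Travis).**
>
> **(a)** For every admissible pair of species, $Z_{F\boxtimes G}=Z_F\boxtimes Z_G$. Equivalently, for every $V$ and $\sigma\in S_V$,
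> $$Z_{F\boxtimes G}^{\sigma}=Z_F\bigl(\psi_1Z_G^{\sigma},\ \psi_2Z_G^{\sigma^2},\ \psi_3Z_G^{\sigma^3},\dots\bigr).\tag{1}$$
>
> **(b)** Under any one of the conditions $(\mathrm A_d)$ or $(\mathrm B)$, each molecular coefficient of $F\boxtimes G$ is a polynomial in finitely many molecular coefficients of $F$ and $G$. The operation has a unique polynomial extension to admissible pairs of virtual species, and (a) holds for them.

For $(r,r')=(0,1)$, part (a) is Travis's main result [T, Theorems 2.12 and 2.14], which realizes Littlewood's inner plethysm [L] on species. The case $(1,1)$ is his inner plethysm in $Y$ [T, Lemma 2.20], and general $(r,r')$ is his extension to any number of sorts. The case $(1,0)$ is the Pólya–Joyal formula $Z_{F\circ G}=Z_F\circ Z_G$. Part (b) is the extension in [T, §2.5].

## 2. Earlier proofs, and what is new

Travis proves the one-sort case twice. One proof uses an auxiliary two-sort species and the formula for the scalar product of species. The other uses weighted analytic functors. For two sorts he starts again with two further weighted counts [T, Lemmas 2.16 and 2.20]. Gessel [Ge] applies the theorem and refers to [T] for its proof. A closely related composition formula, for species with a group action, is due to Henderson [H]; see also [GD].

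The proofs I know of such composition formulas follow three routes.

1. **Automorphisms of a composite structure** [J1]. One describes how an automorphism permutes the pieces, finds its cycle type along each cycle of pieces, and counts the resulting configurations.
2. **Weighted colourings**, in the tradition of Pólya [P, BLL, T]. One gives colours monomial weights, identifies the $p_k$ with power-sum symmetric functions, and tracks the weights through a weighted Burnside lemma.
3. **Linearization** [J2; M, Chapter I, Appendix A]. One replaces species by functors on vector spaces and computes traces of operators on tensor powers.

Like the last two routes, our proof composes functors. **The new point is that plain permutations of finite sets suffice as test objects.** The count that proves the easiest, one-sort case then proves the general case as well. We never determine the cycle type of an automorphism of a composite structure, and we introduce neither weights nor vector spaces. The substitution $\psi_k$ and the power $\sigma^k$ in (1) both come from taking the $k$th power of one permutation. I have not found this derivation in the literature.

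The individual ingredients are classical:

- Lemma 1 is de Bruijn's count of patterns invariant under a permutation of the colours [dB], with $\sigma$ carried along.
- Lemma 2 is due to Joyal [J2] and, in this form, Travis [T, Lemma 2.17].
- Lemma 3 is familiar from the theory of character polynomials; compare [OZ].
- The polynomial method in Section 4 follows Yeh [Y] and Travis. We reduce it to one explicit formula.

All of them are proved below. No result from the references is assumed.

## 3. Proof of (a)

Let $A$ be a finite $r$-sorted set of colours. A *coloured structure* is a triple $(U,s,c)$ with $s\in G[U,V]$ and $c:U\to A$. Let $G(A,V)$ be the set of coloured structures up to relabelling $U$. Thus

$$
G(A,V)=\bigsqcup_U\bigl(G[U,V]\times A^U\bigr)/S_U,
\qquad \tau(s,c)=\bigl(G[\tau,1]s,\ c\tau^{-1}\bigr).
$$

This is Joyal's analytic functor in the variable $A$. A pair $(\pi,\sigma)\in S_A\times S_V$ acts on it by $(s,c)\mapsto(G[1,\sigma]s,\ \pi c)$. Call the resulting permutation $G(\pi,\sigma)$. For $F$ there is no $V$, and we write $F(A)$ and $F(\pi)$.

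For a polynomial $P$ in the $p_{e,k}$, let $P\langle\pi\rangle$ be its value at

$$
p_{e,k}=\text{the number of fixed points of }\pi^k\text{ of sort }e .
$$

Directly from these definitions,

$$
G(\pi,\sigma)^k=G(\pi^k,\sigma^k),
\qquad
P\langle\pi^k\rangle=(\psi_kP)\langle\pi\rangle. \tag{2}
$$

**Lemma 1.** *If $G[U,V]$ is empty for all large $U$, then* $\operatorname{fix}G(\pi,\sigma)=Z_G^\sigma\langle\pi\rangle$.

*Proof.* Fix $U$, and let $g$ be the permutation $(s,c)\mapsto(G[1,\sigma]s,\pi c)$ of $G[U,V]\times A^U$. It commutes with $S_U$. Choose $\tau\in S_U$ uniformly at random. If $x$ lies in the orbit $O$, then $\tau gx$ is uniform on the orbit $gO$. So $\tau gx=x$ has probability $1/|O|$ if $gO=O$, and probability $0$ otherwise. Summing over $x$ shows that the average of $\operatorname{fix}(\tau g)$ is the number of orbits fixed by $g$.

Now $\tau g$ fixes $(s,c)$ exactly when $G[\tau,\sigma]s=s$ and $c\tau=\pi c$. On a $k$-cycle of $\tau$, such a map $c$ is determined by its value at one point, and that value may be any fixed point of $\pi^k$ of the same sort. Hence $\operatorname{fix}(\tau g)=\operatorname{fix}G[\tau,\sigma]\cdot p_\tau\langle\pi\rangle$. Average over $\tau$ and sum over $U$. ∎

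In particular, if $F$ has finite degree and $\rho$ is any permutation of a finite set, then

$$
\operatorname{fix}F(\rho)=Z_F(\operatorname{fix}\rho,\ \operatorname{fix}\rho^2,\ \operatorname{fix}\rho^3,\dots). \tag{3}
$$

This already proves the one-sort theorem. When $r=0$, the set $(F\boxtimes G)[V]$ is $F(G[V])$ by definition, and (1) is (3) with $\rho=G[\sigma]$. The general case needs two observations and no further counting.

**Lemma 2.** *There is a bijection $(F\boxtimes G)(A,V)\cong F(G(A,V))$, natural in $A$ and $V$.*

*Proof.* A coloured $(F\boxtimes G)$-structure is a structure $t\in F[I]$ together with a coloured piece for each $i\in I$. Send it to $t$, with each $i$ coloured by the class of its piece in $G(A,V)$.

The sets $U_i$ are disjoint, so isomorphisms can be restricted to pieces and assembled from pieces. Two coloured structures are therefore isomorphic exactly when some bijection $I\to I'$ carries $t$ to $t'$ and matches pieces of the same class. This says exactly that their images are isomorphic. So the map is well defined and injective on classes.

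It is surjective because we can choose representatives of the prescribed classes on disjoint sets $U_i$. It is natural because changing colours and relabelling $V$ act piece by piece. ∎

Lemma 2 is also the property by which Travis specifies his operation in [T, §2.4].

**Lemma 3.** *A polynomial $P$ is determined by the numbers $P\langle\pi\rangle$, as $\pi$ runs over permutations of finite sorted sets.*

*Proof.* Suppose that all these numbers vanish and that $P$ involves only $p_{e,k}$ with $k\le N$. If $\pi$ has $m_{e,j}$ cycles of sort $e$ and length $j$, we are evaluating at

$$p_{e,k}=\sum_{j\mid k}j\,m_{e,j}\qquad(k\le N).$$

This linear change of variables is triangular and invertible, and the $m_{e,j}$ are arbitrary nonnegative integers. A polynomial vanishing at all nonnegative integer points is zero. ∎

**Proof of (a).** Put $H=F\boxtimes G$ and fix $\sigma\in S_V$. Suppose first that $F$ has finite degree and that $G[U,V]$ is empty for large $U$. Then $H[U,V]$ is also empty for large $U$, and both sides of (1) are polynomials.

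Take any $A$ and $\pi\in S_A$, and let $\rho=G(\pi,\sigma)$. By Lemma 1, Lemma 2 and (3), in that order,

$$
Z_H^\sigma\langle\pi\rangle=\operatorname{fix}H(\pi,\sigma)=\operatorname{fix}F(\rho)=Z_F(\operatorname{fix}\rho,\ \operatorname{fix}\rho^2,\dots). \tag{4}
$$

By (2) and Lemma 1,

$$
\operatorname{fix}\rho^k=\operatorname{fix}G(\pi^k,\sigma^k)=Z_G^{\sigma^k}\langle\pi^k\rangle=\bigl(\psi_kZ_G^{\sigma^k}\bigr)\langle\pi\rangle. \tag{5}
$$

So the two sides of (1) agree at every $\pi$. By Lemma 3 they are equal.

The general case follows by truncation. Give $p_{e,k}$ degree $k$. The terms of degree at most $N$ on either side of (1) do not change if we delete the $G$-structures with $|U|>N$. Under $(\mathrm B)$ we may also delete the $F$-structures with $|I|>N$, because every $U_i$ is nonempty and no $Z_G^{\sigma^k}$ has a constant term. ∎

## 4. Proof of (b)

Fix a condition $(\mathrm A_d)$ or $(\mathrm B)$ and an integer $N$. It suffices to consider structures, and terms of cycle indices, with $|U|,|V|\le N$. Truncating as above, with $d=N$ in case $(\mathrm B)$, we may write

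$$
F=\sum_L a_LL,\qquad G=\sum_{j=1}^m b_jM_j .
$$

Here $L$ runs over the finitely many molecular species of degree at most $d$. The $M_j$ are the molecular species with $|U|,|V|\le N$ that the chosen condition allows.

Regard $b_jM_j$ as $b_j$ numbered copies of $M_j$. Each piece of an $(L\boxtimes G)$-structure lies in one copy, and relabelling does not change which copies are used. Prescribe a set of copies, containing $k_j$ copies of $M_j$ for each $j$. The structures that use *exactly* these copies form a species $H_{L,\mathbf k}$.

Renumbering the copies shows that $H_{L,\mathbf k}$ depends, up to isomorphism, only on $L$ and $\mathbf k=(k_1,\dots,k_m)$. It is zero if $\sum_j k_j>d$, since there are at most $d$ pieces. Therefore

$$
F\boxtimes G=\sum_L\ \sum_{k_1+\dots+k_m\le d}a_L\binom{b_1}{k_1}\cdots\binom{b_m}{k_m}\,H_{L,\mathbf k}. \tag{6}
$$

This is a finite sum. Its coefficients are polynomials in $(a,b)$ that take integer values at all integer points. So (6) proves polynomiality and defines $F\boxtimes G$ for virtual species. A polynomial is determined by its values at nonnegative integer points, so the extension is unique and does not depend on the choice of $N$ or of the condition.

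By (6), every coefficient on the left of (1) is a polynomial in $(a,b)$. The same holds on the right, because $Z_F$ is linear in $a$ and each $\psi_kZ_G^{\sigma^k}$ is linear in $b$. These polynomials agree at nonnegative integer points by (a), so they agree everywhere. ∎

## 5. Two remarks

**The degree bound in (b).** Travis states polynomiality for $F$ of finite degree without naming a bound [T, Lemma 2.30]. That statement must be read for each bound $d$ separately, as we have done. Indeed, let $1$ be the species with a single structure, on $(\emptyset,\emptyset)$. The coefficient of $1$ in $F\boxtimes 1$ is $\sum_L a_L$, which involves infinitely many variables if no bound is fixed. Since $d$ is arbitrary, part (b) covers every virtual $F$ of finite degree.

**Species with a group action.** The same proof gives Henderson's formula. Suppose a group acts by natural automorphisms on an admissible pair of one-sort species $F$ and $G$. It acts on $F\circ G$ through $t$ and the pieces simultaneously. For a group element $\gamma$, define $Z_G^\gamma$ and $G(\pi,\gamma)$ with $\gamma$ in place of $G[1,\sigma]$, and likewise for $F$.

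Lemma 1 still applies, since it used only that $G[1,\sigma]$ commutes with relabelling $U$. The bijection of Lemma 2 carries the action of $(\pi,\gamma)$ to $F(G(\pi,\gamma),\gamma)$. So (4) and (5), with $Z_F^\gamma$ in place of $Z_F$, give

$$
Z_{F\circ G}^\gamma=Z_F^\gamma\bigl(\psi_1Z_G^\gamma,\ \psi_2Z_G^{\gamma^2},\ \psi_3Z_G^{\gamma^3},\dots\bigr).
$$
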